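\documentclass[11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\mathbf d}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\title[Non-periodic Cantor real bases]{Primitivity, frequencies and uniqueness for non-periodic Cantor real bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

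\begin{document}

\begin{abstract}
Charlier, Cisternino, Mas\'akov\'a and Pelantov\'a proved that the gaps between the $B$-integers of a Parry alternate base are coded by a fixed point of a primitive substitution, and deduced that such a base is determined by its quasi-greedy expansions of $1$. We remove both the periodicity and the Parry hypothesis. We characterize the Cantor real bases whose sequence of substitutions is primitive. We then show that the Perron--Frobenius consequences of primitivity, namely the existence of frequencies and the uniqueness of the base, are governed by the series $\sum(\log \Pi_n/(n\log n))^{3/2}$, where $\Pi_n$ is the product of the first $n$ bases on the relevant side of the radix point. Both hold when the series diverges, under a mild extra assumption in the case of frequencies. Both can fail at every growth rate for which it converges. We also prove that every list satisfying the Parry condition comes from a base. This answers the existence and uniqueness question left open for non-periodic bases by \v S\v tov\'\i\v cek and Pelantov\'a.
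\end{abstract}

\maketitle

\section{Introduction}

When $\beta$ is a Parry number, the gaps between consecutive $\beta$-integers follow one another according to the fixed point of a primitive substitution, found by Fabre~\cite{Fabre}; see also Burd\'\i k et al.~\cite{BFGK}. Primitivity is useful mainly because it gives access to the Perron--Frobenius theorem. One eigenvector of the incidence matrix provides the frequencies of the gaps, and so the density of the $\beta$-integers. The other eigenvector and the eigenvalue give back the lengths of the gaps and the base. This agrees with Parry's theorem~\cite{Parry}, by which $\beta$ is determined by the quasi-greedy expansion of $1$.

Cantor real bases~\cite{CD,CC} replace the number $\beta$ by a sequence $B=(\beta_n)$. Charlier, Cisternino, Mas\'akov\'a and Pelantov\'a~\cite{CCMP} defined the $B$-integers and gave an $S$-adic description of the word $w_B$ coding their gaps. Their main theorem concerns Parry alternate bases: $B$ is periodic and all quasi-greedy expansions of $1$ are eventually periodic. It states that a projection of $w_B$ is then fixed by a primitive substitution. From this they derived that no other alternate base of the same period has the same list of quasi-greedy expansions. Charlier, Kreczman, Mas\'akov\'a and Pelantov\'a~\cite{CKMP} later proved that every periodic list satisfying the Parry condition comes from an alternate base, and obtained uniqueness when all leading digits are at least $2$. \v S\v tov\'\i\v cek and Pelantov\'a~\cite{SP} proved uniqueness for all alternate bases, and pointed out that the question had not been addressed for non-periodic ones.

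Two other lines of work are close to ours. Conze and Raugi~\cite{CR} studied exactness of compositions of $\beta$-transformations in a uniformly expanding setting. When all the place values $P_n=\beta_{n-1}\cdots\beta_0$ are integers, frequencies are related to the invariant measures of an odometer. Sufficient conditions for its unique ergodicity are due to Barat, Downarowicz and Liardet~\cite{BDL} and to Barat and Grabner~\cite{BG}. A typical one requires $P_n\sum_{k\ge n}1/P_k$ to be bounded, which forces exponential growth.

The purpose of this paper is to find out how far the theorem of~\cite{CCMP} and its consequences extend when $B$ is arbitrary. Primitivity itself has an elementary characterization (Theorem~\ref{thm:primitive}), but without periodicity it is neither necessary nor sufficient for the Perron--Frobenius conclusions. These are controlled instead by the series
\begin{equation}\label{eq:Sigma}
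 \Sigma(h)=\sum_{n\ge2}\left(\frac{h(n)}{n\log n}\right)^{3/2},
\end{equation}
where $h(n)$ is the logarithm of the product of the first $n$ bases to the left or to the right of the radix point. Section~\ref{sec:contraction} contains a contraction estimate for the incidence matrices, valid for every base and with no finiteness assumption on the alphabet. In Section~\ref{sec:frequencies} we deduce that all factors of $w_B$ have positive frequencies if the series diverges on the left and $\sum P_n^{-\alpha}<\infty$ for some $\alpha<1$ (Theorem~\ref{thm:frequencies}). In Section~\ref{sec:base} we prove that every list satisfying the Parry condition comes from a base (Theorem~\ref{thm:existence}), and that this base is unique if the series diverges on the right (Theorem~\ref{thm:uniqueness}).

The examples of Section~\ref{sec:examples} show that the condition is exact. For any non-decreasing $h$ with $\Sigma(h)<\infty$, both conclusions fail for some base growing at least like $e^{h(n)}$ (Theorem~\ref{thm:sharp}). Thus Parry's uniqueness theorem is false for general Cantor real bases. For instance, growth like $\exp(n^{1/3}(\log n)^a)$ guarantees uniqueness if and only if $a\ge 1/3$.

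\section{Combinatorics on words}

Alphabets are finite or countable, and $\N=\{0,1,2,\ldots\}$. We write $|u|$ for the length of a finite word $u$, and $|u|_z$ for the number of occurrences of a non-empty word $z$ in $u$. We shall often use that
\begin{equation}\label{eq:concat}
 0\le |u_1\cdots u_q|_z-\sum_{i=1}^q|u_i|_z\le q|z|.
\end{equation}
The \emph{frequency} of $z$ in an infinite word $v$ is the limit of $|u|_z/|u|$ along the prefixes $u$ of $v$, when it exists. It is \emph{uniform} if the same limit is reached along all factors $u$ as $|u|\to\infty$. A word over a finite alphabet in which every factor has a positive uniform frequency generates a minimal and uniquely ergodic subshift~\cite{Queffelec}.

Given morphisms $\varphi_n\colon\A_{n+1}^*\to\A_n^*$, we put $\varphi_{m,n}=\varphi_m\circ\cdots\circ\varphi_{n-1}$ for $m\le n$, with $\varphi_{n,n}$ the identity. The sequence $(\varphi_n)_{n\in\N}$ is \emph{primitive} if for each $m$ there is $n>m$ such that every letter of $\A_m$ occurs in $\varphi_{m,n}(a)$ for every $a\in\A_n$. For a constant sequence, this is the usual primitivity of a substitution.

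\section{Cantor real bases and $B$-integers}

Let $B=(\beta_n)_{n\in\Z}$ be a sequence of real numbers greater than $1$. Its \emph{place values} are defined by $P_0=1$ and $P_{n+1}=\beta_nP_n$ for $n\in\Z$, and we call the index $n$ a \emph{level}. The sequence $B$ is a \emph{two-way Cantor real base} if $P_n\to+\infty$ and $P_{-n}\to0$ as $n\to+\infty$. Its half $(\beta_n)_{n<0}$ is a \emph{one-way Cantor real base}. Any one-way base extends to a two-way one, for example by $\beta_n=2$ for $n\ge0$. For $n\in\N$ we set
\[
 h_B^+(n)=\log(\beta_{n-1}\cdots\beta_0)=\log P_n,\qquad
 h_B^-(n)=\log(\beta_{-1}\cdots\beta_{-n})=-\log P_{-n}.
\]

Let $S^n(B)=(\beta_{k+n})_{k\in\Z}$, and let $\dd_n=d_{n,1}d_{n,2}\cdots$ be the quasi-greedy expansion of $1$ in base $S^n(B)$. We call $(\dd_n)$ the \emph{list} of $B$. It is convenient to index digits by levels, so we write $D(n,m)=d_{n,n-m}$ for $m<n$. By the quasi-greedy algorithm, these digits are the unique non-negative integers for which the remainders satisfy
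\begin{equation}\label{eq:R}
 R(n,m):=P_n-\sum_{m\le l<n}D(n,l)P_l\in(0,P_m]\qquad\text{for all }m\le n.
\end{equation}
Note that $R(n,n)=P_n$, that $D(n,m)<\beta_m$, and that
\begin{equation}\label{eq:first}
 D(m+1,m)=\ceil{\beta_m}-1\ge\max\{1,\beta_m/2\}.
\end{equation}

The \emph{$B$-integers} are the non-negative real numbers whose greedy expansion with respect to the place values uses only levels $n\ge0$. They form a set $\N_B=\{x_0<x_1<\cdots\}$. The $k$-th letter of the word $w_B\in\N^\N$ is the highest level at which the expansions of $x_k$ and $x_{k+1}$ differ. We need the following description of this word.

\begin{proposition}[{\cite[Sections 4 and 5]{CCMP}}]\label{prop:CCMP}
For $n\in\Z$, let $\psi_n\colon\N^*\to\N^*$ be the morphism $k\mapsto 0^{D(n+k+1,n)}(k+1)$. Then $w_{S^n(B)}$ starts with $0$ and equals $\psi_n(w_{S^{n+1}(B)})$. A letter $k$ of $w_{S^n(B)}$ codes a gap of length $R(n+k,n)/P_n$ between $S^n(B)$-integers.
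\end{proposition}

In particular, $W_n=\psi_{0,n}(0)$ is a prefix of $w_B$ ending with the letter $n$. To count letters in such words, we put
\[
 F(n,m)=\sum_{n=l_0>l_1>\cdots>l_q=m}D(l_0,l_1)\cdots D(l_{q-1},l_q),
\]
where $q$ is arbitrary, $F(n,n)=1$, and $F(n,m)=0$ for $m>n$. These integers depend only on the list. Splitting off the last or the first factor gives, for $m<n$,
\begin{equation}\label{eq:F}
 F(n,m)=\sum_{l>m}F(n,l)D(l,m)=\sum_{m\le l<n}D(n,l)F(l,m).
\end{equation}

\begin{lemma}\label{lem:F}
For $m\le n$ and $k\in\N$, we have
\begin{enumerate}
\item $|\psi_{m,n}(0)|_k=F(n,m+k)$;
\item $P_n=\sum_{l\ge m}F(n,l)R(l,m)$;
\item $F(n,m+1)\le F(n,m)\le P_n/P_m\le(n-m+1)F(n,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) are clear for $m=n$. They follow by downward induction on $m$ from the first equality in~\eqref{eq:F}, using for (2) that $R(l,m+1)=D(l,m)P_m+R(l,m)$ when $l>m$. The first inequality in (3) follows from~\eqref{eq:first} and~\eqref{eq:F}. The second one is obtained by keeping only the term $l=m$ in (2). The third one is obtained by bounding each of the $n-m+1$ terms of (2) by $F(n,m)P_m$.
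\end{proof}

By (1) and (2), the gaps coded by $W_n$ add up to $P_n$.

\section{Primitivity in arbitrary bases}

Let $g_B=(x_{k+1}-x_k)_{k\in\N}$ be the sequence of gaps itself, and let $\A_n\subset(0,1]$ be the set of letters of $g_{S^n(B)}$. For $a\in(0,1]$ and $c=\ceil{\beta_na}-1$, define $\varphi_n(a)$ to be the word made of $c$ letters $1$ followed by the letter $\beta_na-c$. By Proposition~\ref{prop:CCMP} and~\eqref{eq:R}, the morphism $\varphi_n$ sends $\A_{n+1}$ into $\A_n^*$, and $\varphi_n(g_{S^{n+1}(B)})=g_{S^n(B)}$. The letters of $\varphi_{m,n}(a)$ add up to $aP_n/P_m$.

\begin{theorem}\label{thm:primitive}
Let $B$ be a two-way Cantor real base. The sequence $(\varphi_n)_{n\in\N}$ is primitive if and only if $\A_0$ is finite and $P_n\inf\A_n\to+\infty$.
\end{theorem}

\begin{proof}
Suppose that the sequence is primitive. Then $\A_0$ is finite, because all its letters occur in one finite word. Given $m$, the letter $1$ occurs in $\varphi_{m,n}(a)$ for all large $n$ and all $a\in\A_n$. Hence $P_n\inf\A_n\ge P_m$ for large $n$.

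Conversely, suppose that the two conditions hold. All $\A_m$ with $m\ge0$ are finite, since $\beta_m\A_{m+1}\subset\A_m+\{0,\ldots,\ceil{\beta_m}-1\}$. Fix $m$ and choose $l>m$ such that the prefix $\varphi_{m,l}(1)$ of $g_{S^m(B)}$ contains all letters of $\A_m$. Choose $n>l$ with $P_n\inf\A_n>P_l$. For $a\in\A_n$, the letters of $\varphi_{l,n}(a)$ add up to more than $1$, so this word has length at least $2$. Now, if the image of a letter under some $\varphi_i$ has length at least $2$, then it starts with $1$; and $\varphi_i(1)$ always starts with $1$. So $\varphi_{l,n}(a)$ starts with $1$, and $\varphi_{m,l}(1)$ is a prefix of $\varphi_{m,n}(a)$.
\end{proof}

If $B$ has period $p$, then so does $(\A_n)$, and the second condition follows from the first. The first one holds exactly when $B$ is Parry~\cite[Section 6]{CCMP}. In that case $g_B$ is therefore fixed by the primitive substitution $\varphi_{0,p}$. The same proof applies to the finer finite coding $v_B$ of~\cite{CCMP}, with its letter $0$ in the role of the gap $1$, and gives back the main theorem of that paper.

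\begin{example}\label{ex:nonprimitive}
Let $0<\theta<1$ and $P_{n+1}=2P_n+\theta$ for $n\ge0$. Then $\A_n=\{1,\theta/P_n\}$, so the second condition fails. Up to the names of the letters, $g_B$ is the fixed point of $a\mapsto aab$, $b\mapsto b$.
\end{example}

\section{Contraction of the incidence matrices}\label{sec:contraction}

In this section we fix two levels $n<n'$ and compare the normalized letter counts of $\psi_{m,n}(0)$ and $\psi_{m,n'}(0)$ as $m$ decreases. Set
\[
 \sigma_l=\frac{F(n',l)}{P_{n'}}-\frac{F(n,l)}{P_n}\qquad(l\in\Z),
\]
and let $\sigma_l^{\pm}=\max\{\pm\sigma_l,0\}$. By Lemma~\ref{lem:F}, we have $|\sigma_l|\le1/P_l$, and for $m\le n$ we may define
\begin{equation}\label{eq:mu}
 \mu_m=\mu_m(n,n')=\sum_{l\ge m}\sigma_l^+R(l,m)=\sum_{l\ge m}\sigma_l^-R(l,m)\in[0,1].
\end{equation}
This is a total variation distance. As in a coupling argument, it decreases when masses of opposite signs meet.

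\begin{lemma}\label{lem:step}
For $m<n$, the number $\gamma_m=\mu_{m+1}-\mu_m$ is non-negative, and for both signs
\[
 \sigma_{m+1}^\pm\le D(m+1,m)\,\sigma_{m+1}^\pm\le\sigma_m^\pm+\frac{\gamma_m}{P_m}.
\]
\end{lemma}

\begin{proof}
From $R(l,m+1)=D(l,m)P_m+R(l,m)$ we get, for both signs,
\[
 \frac{\gamma_m}{P_m}=\sum_{l>m}\sigma_l^\pm D(l,m)-\sigma_m^\pm .
\]
This is non-negative because $\sigma_m=\sum_{l>m}\sigma_lD(l,m)$ by~\eqref{eq:F}. Keeping only the term $l=m+1$ and using~\eqref{eq:first} gives the inequalities.
\end{proof}

The next lemma is the key estimate. The square root in it is responsible for the exponent $3/2$ in~\eqref{eq:Sigma}.

\begin{lemma}\label{lem:window}
Let $a<b<c\le n$ be levels and let $\eta>0$. Suppose that
\[
 \mu_a\ge2\eta,\qquad P_a\sum_{l\ge b}|\sigma_l|\le\eta,\qquad P_b\sum_{l\ge c}|\sigma_l|\le\eta .
\]
Then $\mu_c-\mu_a\ge\eta/\sqrt{2(c-a)}$.
\end{lemma}

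\begin{proof}
Write $\gamma=\mu_c-\mu_a$. The two signs play symmetric roles, so we may assume that $\sigma_a\le0$. Call a \emph{run} a maximal interval $I=[r,s]$ of levels strictly between $a$ and $c$ on which $\sigma$ is positive, and set $\gamma_I=\gamma_{r-1}+\cdots+\gamma_{s-1}$. The runs are disjoint, so $\sum_I\gamma_I\le\gamma$.

First, we bound $\sigma$ on a run. Since $\sigma_{r-1}^+=0$ and $D(r,r-1)P_{r-1}\ge P_r/2$ by~\eqref{eq:first}, Lemma~\ref{lem:step} gives $\sigma_r\le2\gamma_{r-1}/P_r$. It also gives $\sigma_{m+1}\le\sigma_m+\gamma_m/P_r$ for $r\le m<s$. Therefore
\begin{equation}\label{eq:height}
 \sigma_l\le\frac{2\gamma_I}{P_r}\qquad\text{for }l\in I.
\end{equation}

Second, we bound the width of a run with $r<b$. Since $\sigma_s^-=0$, Lemma~\ref{lem:step} gives $\sigma_l^-\le\gamma/P_s$ for $s<l<c$. Computing $\mu_r$ with the negative parts, which vanish on $I$, we find
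\[
 2\eta\le\mu_r\le P_r\sum_{l>s}\sigma_l^-\le(c-a)\gamma\,\frac{P_r}{P_s}+\eta .
\]
Hence
\begin{equation}\label{eq:width}
 \frac{P_s}{P_r}\le\frac{(c-a)\gamma}{\eta}.
\end{equation}

Finally, we compute $\mu_a$ with the positive parts. The level $a$ contributes nothing, and the levels $l\ge b$ contribute at most $\eta$. For $l>a$ we have $R(l,a)\le R(l,l-1)\le P_l-P_{l-1}$. Summing over the runs with $r<b$ and using~\eqref{eq:height} and~\eqref{eq:width}, we obtain
\[
 \eta\le\sum_I\sum_{l\in I}\sigma_l(P_l-P_{l-1})
 \le\sum_I2\gamma_I\frac{P_s}{P_r}\le\frac{2(c-a)\gamma^2}{\eta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:long}
Let $y\in\R$, let $\eta,\lambda>0$, and let $T\ge5\lambda$ satisfy $y+T\le\log P_n$. Suppose that $\mu_{m_0}\ge2\eta$ for some level $m_0$ with $\log P_{m_0}\le y$, and that
\begin{equation}\label{eq:tail}
 e^x\sum_{l:\ \log P_l\ge x+\lambda}|\sigma_l|\le\eta\qquad\text{for all }x\in[y,y+T].
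\end{equation}
If at most $N$ levels $l$ satisfy $y<\log P_l<y+T$, then two of them, $a<c$, satisfy
\[
 \mu_c-\mu_a\ge\frac{\eta}{\sqrt{2N}}\left(\frac{T}{10\lambda}\right)^{3/2}.
\]
\end{lemma}

\begin{proof}
For $y\le x\le y+T-\lambda$, the interval $(x,x+\lambda)$ contains some $\log P_l$. Otherwise, let $m$ be the largest level with $\log P_m\le x$, so that $m_0\le m<n$. One of $\sigma_m^+,\sigma_m^-$ vanishes, so $\mu_m\le P_m\sum_{l>m}|\sigma_l|\le\eta$ by~\eqref{eq:tail}. This contradicts $\mu_m\ge\mu_{m_0}$.

Let $J=\floor{T/(5\lambda)}$. Then $J\ge T/(10\lambda)$ and $(4J+1)\lambda\le T$. For $0\le i\le2J$, choose a level $a_i$ with $y+2i\lambda<\log P_{a_i}<y+(2i+1)\lambda$. By~\eqref{eq:tail}, Lemma~\ref{lem:window} applies to each triple $(a_{2j},a_{2j+1},a_{2j+2})$. Since $a_{2J}-a_0\le N$, the convexity of $x\mapsto x^{-1/2}$ yields
\[
 \mu_{a_{2J}}-\mu_{a_0}\ge\sum_{j=0}^{J-1}\frac{\eta}{\sqrt{2(a_{2j+2}-a_{2j})}}\ge\frac{\eta J^{3/2}}{\sqrt{2N}}.\qedhere
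\]
\end{proof}

We shall apply this on dyadic intervals, for which we need another form of the series~\eqref{eq:Sigma}.

\begin{lemma}\label{lem:series}
Let $h\colon\N\to[0,\infty)$ be increasing and unbounded, with $\Sigma(h)=\infty$. Let $H\ge1$ be a power of $2$, and set
\[
 N_i=\#\{k\in\N:h(k)\le2^iH\},\qquad u_i=\left(\frac{2^i}{\log N_i}\right)^{3/2}N_i^{-1/2}
\]
for $i$ large enough that $N_i\ge2$. Then the sum of the $u_i$ over those $i$ with $2^i\ge10\log N_i$ is infinite.
\end{lemma}

\begin{proof}
If $2^iH<h(k)\le2^{i+1}H$, then $k\ge N_i$. These $k$ therefore contribute to $\Sigma(h)$ at most
\[
 (2^{i+1}H)^{3/2}\sum_{k\ge N_i}(k\log k)^{-3/2}\le3(2H)^{3/2}u_i .
\]
So $\sum u_i=\infty$. When $2^i<10\log N_i$, we have $u_i\le10^{3/2}\exp(-2^i/20)$, and these terms have a finite sum.
\end{proof}

\begin{proposition}\label{prop:contraction}
Let $B$ be a two-way Cantor real base.
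\begin{enumerate}
\item Suppose that $\Sigma(h_B^+)=\infty$ and that $\sum_{l\ge0}P_l^{-\alpha}<\infty$ for some $\alpha<1$. Then, for every $m$, we have $\sup_{n'>n}\mu_m(n,n')\to0$ as $n\to+\infty$.
\item Suppose that $\Sigma(h_B^-)=\infty$. Then, for every $n<0$, we have $\mu_m(n,0)\to0$ as $m\to-\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix $m$ and $\eta\in(0,1)$, and suppose that $\mu_m(n,n')\ge2\eta$. We show that $n$ is bounded in terms of $B$, $m$ and $\eta$. Let $Z=\sum_{l\ge0}P_l^{-\alpha}$. Take $N_i,u_i$ as in Lemma~\ref{lem:series}, with $h=h_B^+$ and a power of two $H\ge3/(1-\alpha)$. Put
\[
 y=T=2^i,\qquad N=N_i,\qquad\lambda=\log(2N/\eta).
\]
For $x\in[T,2T]$, we split the sum in~\eqref{eq:tail} according to whether $\log P_l\le HT$ or not. Using $|\sigma_l|\le1/P_l$, we see that the left-hand side of~\eqref{eq:tail} is at most
\[
 Ne^{-\lambda}+e^{2T}e^{-(1-\alpha)HT}Z\le\frac\eta2+Ze^{-T}.
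\]
There is thus an $i_0$, independent of $n$ and $n'$, such that for $i\ge i_0$ we have~\eqref{eq:tail}, $\log P_m\le T$ and $\lambda\le2\log N$.

If moreover $2^i\ge10\log N_i$ and $2^{i+1}\le\log P_n$, then Lemma~\ref{lem:long} applies. It shows that $\mu_l$ increases by at least $\eta u_i/200$ within the levels $l$ such that $2^i<\log P_l<2^{i+1}$. These ranges are disjoint, and $\mu_l$ is non-decreasing with values in $[0,1]$. So the corresponding $u_i$ add up to at most $200/\eta$. By Lemma~\ref{lem:series}, this bounds $n$.

(2) Suppose that $\mu_m(n,0)$ decreases to $2\eta>0$ as $m\to-\infty$. Take $N_i,u_i$ as in Lemma~\ref{lem:series}, with $h=h_B^-$ and $H=2$. Put
\[
 T=2^i,\qquad y=-2T,\qquad N=N_i,\qquad\lambda=\log(2N/\eta).
\]
Here $\sigma_l=0$ for $l>0$. So for $x\ge y$, the sum in~\eqref{eq:tail} has at most $N$ non-zero terms, each at most $e^{-x-\lambda}$, and~\eqref{eq:tail} holds. For large $i$ we also have $y+T\le\log P_n$ and $\lambda\le2\log N$. For every large $i$ with $2^i\ge10\log N_i$, Lemma~\ref{lem:long} then gives an increase of at least $\eta u_i/200$ within the levels $l$ such that $-2^{i+1}<\log P_l<-2^i$. By Lemma~\ref{lem:series}, the total increase is infinite, a contradiction.
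\end{proof}

\section{Frequencies in the words coding $B$-integers}\label{sec:frequencies}

We now obtain the first half of the Perron--Frobenius theorem for the substitutions $\psi_n$. The hypotheses below hold for every alternate base, Parry or not. More generally, they hold as soon as $\log P_n\ge(n\log n)^{1/3}$ for large $n$, and so also in the non-primitive Example~\ref{ex:nonprimitive}.

\begin{theorem}\label{thm:frequencies}
Let $B$ be a two-way Cantor real base such that $\Sigma(h_B^+)=\infty$ and $\sum_{n\ge0}P_n^{-\alpha}<\infty$ for some $\alpha<1$.
\begin{enumerate}
\item For each $k\in\N$, the limit $f_k=\lim_{n}|W_n|_k/P_n$ exists and is positive. The set $\N_B$ has the finite density
\[
 \lim_{x\to+\infty}\frac{\#(\N_B\cap[0,x])}{x}=\delta:=\sum_{k\ge0}f_k .
\]
\item Every factor of $w_B$ and every factor of $g_B$ has a positive frequency. The letter $k$ of $w_B$ has frequency $f_k/\delta$.
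\item If, in addition, $(\varphi_n)_{n\in\N}$ is primitive, then $g_B$ generates a minimal and uniquely ergodic subshift.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq:mu}, we have $|\sigma_m|P_m\le\mu_m$. Proposition~\ref{prop:contraction}(1) therefore shows that $(F(n,m)/P_n)_n$ is a Cauchy sequence. By Lemma~\ref{lem:F}, its limit is $f_m$ for $m\ge0$, and $f_{m+1}\le f_m$. Since $F(n,l)/P_n\le1/P_l$ and $\sum_{l\ge0}1/P_l<\infty$, dominated convergence gives
\[
 \sum_{l\ge m}f_lR(l,m)=1\qquad\text{and}\qquad\lim_{n\to\infty}\frac{|W_n|}{P_n}=\delta<\infty .
\]
The first equality shows that $f_l>0$ for some $l\ge m$. Hence $f_m>0$.

Let $\pi$ be either the identity or the coding $k\mapsto R(k,0)$, which sends $w_B$ to $g_B$. Let $z$ be a non-empty factor of $\pi(w_B)$, and write $\langle u\rangle=|\pi(u)|_z$. For $0\le m\le n$, the word $W_n=\psi_{0,m}(\psi_{m,n}(0))$ is a concatenation of blocks $\psi_{0,m}(l-m)$ with $l\ge m$, the block of index $l$ being used $F(n,l)$ times. By~\eqref{eq:concat},
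\[
 0\le\frac{\langle W_n\rangle}{P_n}-\sum_{l\ge m}\frac{F(n,l)}{P_n}\,\langle\psi_{0,m}(l-m)\rangle\le|z|\sum_{l\ge m}\frac1{P_l}.
\]
The blocks have length at most $\ceil{\beta_0}\cdots\ceil{\beta_{m-1}}$, so the middle sum converges as $n\to\infty$. The right-hand side is arbitrarily small for large $m$. Hence $\langle W_n\rangle/P_n$ has a limit $L_z$. Moreover $L_z\ge f_m\langle W_m\rangle$, which is positive for large $m$.

To pass to arbitrary prefixes, we use the decomposition of Dumont and Thomas~\cite{DT}. The prefix $u$ of $w_B$ of length $k\ge1$ equals $\psi_0(u')0^{a_0}$, where $u'$ is a shorter prefix of $w_{S(B)}$ and $0\le a_0<\beta_0$. Iterating, we get
\[
 u=W_q^{a_q}\cdots W_0^{a_0},\qquad x_k=\sum_{i=0}^qa_iP_i,\qquad0\le a_i<\beta_i .
\]
By~\eqref{eq:concat},
\[
 |\langle u\rangle-L_zx_k|\le\sum_{i=0}^qa_iP_i\varepsilon_i,\qquad\text{where }
 \varepsilon_i=\left|\frac{\langle W_i\rangle}{P_i}-L_z\right|+\frac{|z|}{P_i}\to0 .
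\]
The indices below any fixed bound contribute a bounded amount, so $\langle u\rangle/x_k\to L_z$ as $k\to\infty$. In the same way, $k/x_k\to\delta$. Thus $z$ has frequency $L_z/\delta$. As the gaps are at most $1$, the set $\N_B$ has density $\delta$. This proves (1) and (2).

For (3), write $u\preceq v$ if $u=pb$ and $v=pb'p'$ for some words $p,p'$ and letters $b\le b'$. It follows from the definition of $\varphi_i$ that $u\preceq v$ implies $\varphi_i(u)\preceq\varphi_i(v)$. So $\varphi_{0,n}(a)\preceq\varphi_{0,n}(1)$ for $a\in\A_n$, and each block $\varphi_{0,n}(a)$ agrees with a prefix of $g_B$ except possibly in its last letter. Its length is at least $P_n\inf\A_n$, which tends to infinity by Theorem~\ref{thm:primitive}.

Let $z$ be a factor of $g_B$ and let $\varepsilon>0$. By (2), we can fix $n$ so that every block has length at least $|z|/\varepsilon$ and contains $z$ in a proportion within $\varepsilon$ of $L_z/\delta$. The word $g_B$ is a concatenation of these finitely many blocks. By~\eqref{eq:concat}, every long enough factor of $g_B$ contains $z$ in a proportion within $3\varepsilon$ of $L_z/\delta$. Hence the frequencies are uniform.
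\end{proof}

\section{Recovering the base from the quasi-greedy expansions}\label{sec:base}

The expansions $\dd_n$ with $n\le0$ depend only on the one-way base $(\beta_n)_{n<0}$. Conversely, this half of the base and the expansions $\dd_n$ with $n>0$ determine the other half, since $P_n=\sum_{l<n}D(n,l)P_l$. We therefore work with one-way bases.

\begin{definition}
A list $(\dd_n)_{n\le0}$ of infinite words over $\N$ satisfies the \emph{Parry condition} if no $\dd_n$ starts with $0$ or ends in $0^\omega$, and
\[
 d_{n,j+1}d_{n,j+2}\cdots\le_{\lex}\dd_{n-j}\qquad\text{for all }n\le0\text{ and }j\ge1 .
\]
\end{definition}

The list of any Cantor real base satisfies this condition; see~\cite{CC} and~\cite[Corollary~3]{CKMP}. For the converse, we use the classical construction of positive harmonic functions as limits of Martin kernels. The role of the Parry condition is to prevent a loss of mass in the limit.

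\begin{theorem}\label{thm:existence}
Every list satisfying the Parry condition is the list of a one-way Cantor real base. This base is unique if and only if $F(n,m)/F(0,m)$ converges as $m\to-\infty$ for every $n<0$. In that case, the limit is $P_n$.
\end{theorem}

\begin{proof}
Fix $m<0$. For $m\le k<n\le0$, set $E(n,k)=\sum_{m\le l<k}D(n,l)F(l,m)$. We claim that $E(n,k)\le F(k,m)$, and argue by induction on $k$. The case $k=m$ is trivial. Let $k>m$. If $D(n,l)=D(k,l)$ for all $m\le l<k$, then equality holds by~\eqref{eq:F}. Otherwise, let $j$ be the largest of these $l$ for which the digits differ. The Parry condition gives $D(n,j)\le D(k,j)-1$, and the induction hypothesis gives $E(n,j)\le F(j,m)$. Thus
\[
 E(n,k)\le\sum_{j\le l<k}D(k,l)F(l,m)\le F(k,m),
\]
as claimed. By~\eqref{eq:F}, we have proved that
\begin{equation}\label{eq:discrete}
 0\le F(n,m)-\sum_{k\le l<n}D(n,l)F(l,m)\le F(k,m).
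\end{equation}

For $k=n-1$, this shows that $1\le F(n,m)/F(n-1,m)\le d_{n,1}+1$. So from any sequence of levels $m\to-\infty$ we can extract a subsequence along which, for every $n\le0$, the ratio $F(n,m)/F(0,m)$ tends to a positive number $P_n$. Passing to the limit in~\eqref{eq:discrete}, we get
\[
 0\le P_n-\sum_{k\le l<n}D(n,l)P_l\le P_k\qquad\text{for all }k<n\le0.
\]
The left inequality is strict, because it holds for all $k$ and $\dd_n$ does not end in $0^\omega$. In particular, $P_n>d_{n,1}P_{n-1}\ge P_{n-1}$. Also $\sum_{l<0}D(0,l)P_l\le1$ with infinitely many non-zero digits, so $P_l\to0$ as $l\to-\infty$. Hence the numbers $\beta_n=P_{n+1}/P_n$ form a one-way Cantor real base. By~\eqref{eq:R}, it has the prescribed list.

Every limit point of the family of ratios thus provides a base. If the base is unique, the ratios must converge to its place values. Conversely, fix $n<0$ and suppose that $F(n,l)=(L+\varepsilon_l)F(0,l)$, where $\varepsilon_l\to0$ as $l\to-\infty$. For any base with the given list and any $m\le n$, Lemma~\ref{lem:F}(2) gives
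\[
 P_n-L=\sum_{m\le l\le0}\varepsilon_l\,F(0,l)R(l,m).
\]
The weights $F(0,l)R(l,m)$ add up to $1$. For fixed $l$, the weight is at most $F(0,l)P_m$, which tends to $0$ as $m\to-\infty$. Hence $P_n=L$.
\end{proof}

We come to the second half of the Perron--Frobenius theorem. No assumption is made on the competing base. The proof uses the standard device of comparing a positive solution with the average of two solutions.

\begin{theorem}\label{thm:uniqueness}
Let $B$ be a one-way or two-way Cantor real base such that $\Sigma(h_B^-)=\infty$. Then no other Cantor real base has the same list of quasi-greedy expansions of $1$.
\end{theorem}

\begin{proof}
It suffices to treat one-way bases. Let $B'$ have the same list as $B$, with place values $P'_n$ and remainders $R'(n,m)$. The numbers $\hat P_n=(P_n+P'_n)/2$ are the place values of a base $\hat B$. The numbers $\hat R=(R+R')/2$ satisfy~\eqref{eq:R} for $\hat B$, so $\hat B$ has the same list again.

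By Lemma~\ref{lem:F}(3), for $k\in\N$ we have
\[
 \hat P_{-k}\le\frac1{F(0,-k)}\le(k+1)P_{-k}.
\]
Hence $h_B^-(k)\le h_{\hat B}^-(k)+\log(k+1)$. Since the series~\eqref{eq:Sigma} converges for the function $\log(k+1)$, we get $\Sigma(h^-_{\hat B})=\infty$.

Fix $n<0$. Let $\hat\sigma_l=F(0,l)-F(n,l)/\hat P_n$, and let $\hat\mu_m$ be given by~\eqref{eq:mu} for the base $\hat B$. Applying Lemma~\ref{lem:F}(2) to $B$ and using $R\le2\hat R$, we obtain, for $m\le n$,
\[
 \left|1-\frac{P_n}{\hat P_n}\right|=\Bigl|\sum_{l\ge m}\hat\sigma_lR(l,m)\Bigr|\le4\hat\mu_m .
\]
By Proposition~\ref{prop:contraction}(2), the right-hand side tends to $0$ as $m\to-\infty$. So $P_n=\hat P_n=P'_n$.
\end{proof}

The existence and uniqueness of an alternate base with a given periodic list~\cite{CKMP,SP} are recovered in a stronger form, since the competing bases need not be periodic.

\begin{corollary}
A list of period $p$ satisfying the Parry condition is the list of exactly one Cantor real base, and this base has period $p$.
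\end{corollary}

\begin{proof}
A base $B$ exists by Theorem~\ref{thm:existence}. As $\dd_0$ has at least two non-zero digits, $F(0,-q)\ge2$ for some multiple $q$ of $p$. By periodicity, $1/P_{-jq}\ge F(0,-jq)\ge2^j$ for all $j\ge1$. So Theorem~\ref{thm:uniqueness} applies. Since $S^{-p}(B)$ has the same list as $B$, it equals $B$.
\end{proof}

\section{A family of examples}\label{sec:examples}

We show that the growth conditions cannot be weakened. Let $(K_j)_{j\in\Z}$ be integers with $K_j\ge2$. Define $Q_0=1$, $Q_{j+1}=K_jQ_j$ and $e_j=(K_j-1)K_{j-1}$. Then $(Q_j)$ is a solution of
\begin{equation}\label{eq:rec}
 Y_{j+1}=Y_j+e_jY_{j-1}.
\end{equation}
Let $B$ be the base whose place values are the numbers
\begin{equation}\label{eq:places}
 Q_j+iQ_{j-1}\qquad(j\in\Z,\ 0\le i<e_j),
\end{equation}
arranged in increasing order with $P_0=Q_0$. Let $\ell_j$ be the level of $Q_j$, so that $\ell_{j+1}=\ell_j+e_j$. Recurrence~\eqref{eq:rec} is that of a continued fraction, and the mechanism below is the one behind the Stern--Stolz divergence criterion~\cite{Wall}.

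\begin{proposition}\label{prop:family}
For this base, $\N_B$ has exactly two gaps and $(\varphi_n)_{n\in\N}$ is primitive. If $\sum_{j\in\Z}1/K_j<\infty$, then $\N_B$ has no density, the letters of $g_B$ have no frequency, and uncountably many Cantor real bases, with distinct one-way parts, have the same list as $B$.
\end{proposition}

\begin{proof}
Let $\ell_j<n\le\ell_{j+1}$. Then $P_n=P_{n-1}+Q_{j-1}$ with $Q_{j-1}<P_{n-1}$. By~\eqref{eq:R}, we get $R(n,m)=Q_{j-1}$ for $\ell_{j-1}\le m<n$, and
\begin{equation}\label{eq:list}
 \dd_n=1\,0^{\,n-1-\ell_{j-1}}\,\dd_{\ell_{j-1}}.
\end{equation}
In particular, $R(n,m)=R(\ell_{j-1},m)$ for $m\le\ell_{j-1}$. By induction on $n$, it follows that for $\ell_i\le m<\ell_{i+1}$,
\[
 P_m\A_m=\{R(n,m):n\ge m\}=\{P_m,Q_i,Q_{i-1}\}.
\]
So $\A_0=\{1,Q_{-1}\}$, and primitivity follows from Theorem~\ref{thm:primitive}.

If $(Y_j)$ is a solution of~\eqref{eq:rec}, then $\rho_j=Y_j/Q_j$ satisfies
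\begin{equation}\label{eq:rho}
 \rho_{j+1}-\rho_j=-\Bigl(1-\frac1{K_j}\Bigr)(\rho_j-\rho_{j-1}),
\end{equation}
and conversely. Suppose that $\sum1/K_j<\infty$ and $\rho_0\ne\rho_{-1}$. Then $|\rho_j-\rho_{j-1}|$ stays between two positive constants. Moreover $(\rho_j)$ is bounded, because $\rho_{j+1}-\rho_{j-1}=(\rho_j-\rho_{j-1})/K_j$ is absolutely summable.

For $j\ge-1$, let $X_j=\#(\N_B\cap[0,Q_j))$, so that $X_{-1}=X_0=1$. Let $j\ge0$ and $\ell_j<n\le\ell_{j+1}$. By the greedy algorithm, the $B$-integers in $[P_{n-1},P_n)$ are the numbers $P_{n-1}+x$ with $x\in\N_B\cap[0,Q_{j-1})$. Thus $(X_j)$ satisfies~\eqref{eq:rec} for $j\ge0$. Since $X_{-1}/Q_{-1}\ne X_0/Q_0$, the ratio $X_j/Q_j$ does not converge, and $\N_B$ has no density. If one of the two letters of $g_B$ had a frequency, then $x_k/k$ would have a positive limit, and $\N_B$ would have a density.

Finally, let $(\rho_j)_{j\in\Z}$ be the solution of~\eqref{eq:rho} with $\rho_{-1}=1$ and $\rho_0=0$. For small $|\varepsilon|$, the numbers $Q'_j=(1+\varepsilon\rho_j)Q_j$ form a positive solution of~\eqref{eq:rec}, with $Q'_0=1$ and $1/2\le Q'_j/Q_j\le2$. Replacing $Q_j$ by $Q'_j$ in~\eqref{eq:places} gives a two-way Cantor real base. The derivation of~\eqref{eq:list} used only positivity and~\eqref{eq:rec}, so~\eqref{eq:list} holds for the new base as well. These relations determine the list. Distinct values of $\varepsilon$ give distinct values of $Q'_{-1}$.
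\end{proof}

One may take $K_j=j^2+2$, for instance. A suitable choice of $(K_j)$ reaches every growth rate that is not covered by our theorems.

\begin{theorem}\label{thm:sharp}
Let $h\colon\N\to(0,\infty)$ be non-decreasing, with $\Sigma(h)<\infty$. There is a two-way Cantor real base $B$ such that
\begin{enumerate}
\item $h_B^+(n)\ge h(n)$ and $h_B^-(n)\ge h(n)$ for all large $n$, and $\sum_{n\ge0}P_n^{-\alpha}<\infty$ for all $\alpha>0$;
\item $\N_B$ has exactly two gaps, and $(\varphi_n)_{n\in\N}$ is primitive;
\item $\N_B$ has no density, and the letters of $g_B$ have no frequency;
\item uncountably many Cantor real bases, with distinct one-way parts, have the same list as $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $h(n)$ by $\max\{h(n),n^{1/4}\}$, we see that the last claim in (1) follows from the first. For $i\ge1$, set
\[
 J_i=\ceil{\frac{5h(2^{i+4})}{i}},\qquad\kappa_i=\floor{\sqrt{2^i/J_i}}.
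\]
Since $h$ is non-decreasing, grouping the terms of $\Sigma(h)$ dyadically shows that $\sum_iJ_i^{3/2}2^{-i/2}<\infty$. In particular $J_i=o(2^{i/3})$, so there is $i_0\ge3$ with $\kappa_i\ge2^{i/3}$ for all $i\ge i_0$.

Let $K_0,K_1,\ldots$ be formed of consecutive groups indexed by $i\ge i_0$, where the group $i$ consists of $J_i$ copies of $\kappa_i$. Put $K_{-1-j}=K_j$ for $j\ge0$. Then
\[
 \sum_{j\ge0}\frac1{K_j}=\sum_{i\ge i_0}\frac{J_i}{\kappa_i}\le2\sum_{i\ge i_0}J_i^{3/2}2^{-i/2}<\infty,
\]
and Proposition~\ref{prop:family} gives (2), (3) and (4).

Let $j\ge0$, and let $n$ be a level with $\ell_j<n\le\ell_{j+1}$ or $\ell_{-j-1}\le n<\ell_{-j}$. Using $e_k\le(K_k^2+K_{k-1}^2)/2$, we get
\[
 |n|\le2\sum_{k=0}^{j+1}K_k^2\qquad\text{and}\qquad|\log P_n|\ge\sum_{k=0}^{j-1}\log K_k .
\]
For large $|n|$, the term $K_j$ lies in a group $i+1$ with $i\ge i_0$. As $J_k\kappa_k^2\le2^k$ for all $k$, the first inequality gives $|n|\le2^{i+4}$. The second one gives
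\[
 |\log P_n|\ge J_i\log\kappa_i\ge\frac{iJ_i}{5}\ge h(2^{i+4})\ge h(|n|).\qedhere
\]
\end{proof}

Combining Theorems~\ref{thm:frequencies}, \ref{thm:uniqueness} and~\ref{thm:sharp}, we obtain a dichotomy.

\begin{corollary}\label{cor:dichotomy}
Let $h\colon\N\to(0,\infty)$ be non-decreasing. The following are equivalent.
\begin{enumerate}
\item $\Sigma(h)=\infty$.
\item Every Cantor real base with $\beta_{-1}\cdots\beta_{-n}\ge e^{h(n)}$ for large $n$ is determined by its list of quasi-greedy expansions of $1$.
\end{enumerate}
If $\sum_ne^{-\alpha h(n)}<\infty$ for some $\alpha<1$, they are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{2}
\item For every two-way Cantor real base with $\beta_{n-1}\cdots\beta_0\ge e^{h(n)}$ for large $n$, all factors of $g_B$ have a frequency.
\end{enumerate}
\end{corollary}

The extra hypothesis of Theorem~\ref{thm:frequencies} is needed too, and it cannot be relaxed to $\alpha=1$.

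\begin{example}\label{ex:alpha}
Let $\beta_n=2$ for $n<0$, and let $Q_{-1}=1/2$ and $Q_0=1$. For $j\ge0$, put $K_j=2^{j+1}$ and $Q_{j+1}=K_jM_jQ_j$, with integers $M_j\ge2$ to be chosen. As place values in $[Q_j,Q_{j+1})$, take $Q_j$ and the numbers
\[
 M_jQ_j+iQ_{j-1},\qquad0\le i<e_j:=(K_j-1)M_jQ_j/Q_{j-1}.
\]
The numbers $X_j=\#(\N_B\cap[0,Q_j))$ now satisfy $X_{j+1}=M_jX_j+e_jX_{j-1}$ for $j\ge0$. So $\rho_j=X_j/Q_j$ again satisfies~\eqref{eq:rho}, with $\rho_{-1}=2$ and $\rho_0=1$. Hence $\N_B$ has no density.

The level $n$ of $M_jQ_j$ depends only on $M_0,\ldots,M_{j-1}$, so we can choose $M_j\ge e^{n^2}$. Then $\Sigma(h_B^+)=\infty$. Finally, since $Q_j\ge2^{j(j+1)/2}$ for $j\ge0$, we have
\[
 \sum_{n\ge0}\frac1{P_n}\le\sum_{j\ge0}\Bigl(\frac1{Q_j}+\frac{K_j}{Q_{j-1}}\Bigr)<\infty .
\]
\end{example}

\section{Comments and open problems}

Without a growth condition, nothing can be said about the word $g_B$. Indeed, let $0=x_0<x_1=1<x_2<\cdots$ be any unbounded sequence with gaps at most $1$. The base defined by $P_n=x_{n+1}$ for $n\ge0$ then has $\N_B=\{x_k:k\in\N\}$.

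Corollary~\ref{cor:dichotomy} is exact among conditions on the growth of the products. Below the threshold, Theorem~\ref{thm:existence} still gives a criterion for uniqueness, but it is stated in terms of the list and may be hard to check. In our counterexamples the sequence $(\beta_n)$ oscillates, and we do not know the threshold for bases that decrease monotonically to $1$. For frequencies, we have not determined the exact condition when $\sum_ne^{-\alpha h(n)}$ diverges for all $\alpha<1$. Example~\ref{ex:alpha} shows that it is no longer $\Sigma(h)=\infty$.

\end{document}
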